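\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\ngo}{\mathfrak n}\nc{\ggo}{\mathfrak g}\nc{\kg}{\mathfrak k}
\nc{\pg}{\mathfrak p}\nc{\lgo}{\mathfrak l}\nc{\hg}{\mathfrak h}
\nc{\ug}{\mathfrak u}\nc{\zg}{\mathfrak z}\nc{\qg}{\mathfrak q}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\dca}{\mathcal D}\nc{\nca}{\mathcal N}
\nc{\la}{\langle}\nc{\ra}{\rangle}
\nc{\Ric}{\operatorname{Ric}}\nc{\Der}{\operatorname{Der}}
\nc{\Aut}{\operatorname{Aut}}\nc{\tr}{\operatorname{tr}}
\nc{\ad}{\operatorname{ad}}\nc{\diag}{\operatorname{diag}}
\nc{\Gl}{\operatorname{GL}}\nc{\scalar}{\operatorname{sc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

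\title[Iterated solitons]{A canonical compatible metric for every geometric structure on a nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret's minimal compatible metrics on a nilpotent Lie group with an invariant geometric structure are unique, but they need not exist. We extend the soliton equation which characterizes them to a finite system, whose solutions we call \emph{iterated solitons}. We prove that every structure (symplectic, complex, hypercomplex, an `almost' version, or no structure at all) has a solution, and only one up to automorphism. This metric is minimal whenever a minimal metric exists. It always has maximal symmetry, and it determines the structure up to isomorphism. The result follows from a Kempf--Ness theorem which holds for all orbits of a real reductive representation, with no stability hypothesis.
\end{abstract}

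\maketitle

\section{Introduction}\label{intro}

In \cite{L}, J. Lauret asked whether an invariant geometric structure on a nilpotent Lie group singles out a compatible left invariant metric. One motivation is classification, since such a metric turns an isomorphism problem into a problem about a compact group. His answer, the minimal metric, applies only to some structures. In this paper we give an answer which applies to all of them and extends his.

\subsection{Minimal metrics and iterated solitons}
Let $N$ be a simply connected non-abelian nilpotent Lie group with Lie algebra $(\ngo,\mu)$, and let $\gamma$ be an invariant geometric structure on $N$. The case $\gamma=0$ is allowed. For a compatible metric, $\Ric^\gamma$ denotes the orthogonal projection of the Ricci operator onto the Lie algebra of the group $G_\gamma$ preserving $\gamma$. By \cite[Theorem 1.1]{L}, the metric is \emph{minimal} exactly when
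\begin{equation}\label{sol}
\Ric^\gamma\in\RR I+\Der(\mu).
\end{equation}
For $\gamma=0$ these metrics are the nilsolitons.

Equation (\ref{sol}) may have no solution. This happens for $\gamma=0$ on any characteristically nilpotent Lie algebra, and for the symplectic structures found by Burde \cite{Bu}. Solvability was later characterized by Nikolayevsky \cite{Ni} and Jablonski \cite{J} when $\gamma=0$, and studied by Fern\'andez-Culma \cite{FC} for general representations. When (\ref{sol}) fails, the moment map theory produces a minimal metric on a degeneration of $(N,\gamma)$, and this degeneration no longer determines $(N,\gamma)$.

We keep the part of the bracket which is lost in the degeneration, and impose the same equation on it. A compatible metric is an \emph{iterated soliton of length $r$} if there is an orthogonal decomposition
$$
\mu=\mu_1+\dots+\mu_r
$$
in which each $\mu_j$ solves (\ref{sol}) relative to the symmetries left by $\gamma,\mu_1,\dots,\mu_{j-1}$. The terms must also be normalized, have increasing weights, and be harmonic (see Definition \ref{iterated}). All these conditions can be checked by computing Ricci operators and solving linear equations.

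\begin{theorem}\label{main}
Every $(N,\gamma)$, integrable or not, admits a compatible iterated soliton. It is unique up to an automorphism of $N$ preserving $\gamma$, and it has the following properties.
\begin{itemize}
\item[(i)] $(N,\gamma)$ admits a minimal metric if and only if the length is $1$. In that case the iterated soliton is minimal.
\item[(ii)] The term $\mu_1$ is a nilpotent Lie bracket, for which $\gamma$ is integrable if it is so for $\mu$. It defines a minimal metric, at which $\tr(\Ric^\gamma)^2/\scalar^2$ equals the infimum of this quotient over all metrics compatible with $(N,\gamma)$.
\item[(iii)] $\Aut(N,\gamma)=L\ltimes U$, where $U$ is unipotent and $L$ is closed under transposition. In particular, the isometric automorphisms form a maximal compact subgroup of $\Aut(N,\gamma)$.
\end{itemize}
\end{theorem}

Consequently, finitely many polynomials in the structure constants of the iterated soliton separate all structures of a given class and dimension (Corollary \ref{moduli}).

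The theorem has limits, which we state plainly. It does not list the structures admitting a minimal metric, and that problem is not solved here. When $r>1$ the metric is not a soliton for the invariant Ricci flow, because then no compatible metric is. Finally, the norms of some terms can be varied independently within the orbit, and we fix them by the convention that they all equal $1$.

\subsection{A Kempf--Ness theorem for every orbit}
As in \cite{L}, we fix the inner product and move the bracket. For a real reductive group $G$ with maximal compact subgroup $K$, a closed orbit contains a single $K$-orbit of zeros of the moment map \cite{KN,RS}. Likewise, an orbit contains at most one $K$-orbit of critical points of the norm of the moment map, up to scaling \cite{Ne,K1,M}. Most orbits in many representations are closed, but some orbits contain no critical point at all. We introduce \emph{normal vectors} (Definition \ref{normal}) and prove the following.

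\begin{theorem}\label{git}
Let $G$ be a real reductive group acting on $V$ as in Section \ref{real}. Every $G$-orbit in $V$ contains exactly one $K$-orbit of normal vectors.
\end{theorem}

Several ingredients of the proof are classical. Its basic step combines the Kirwan--Ness stratification with a real form of Luna's slice theorem \cite{Lu}. Iterating the stratification goes back to Kirwan \cite{K2}. Iterated canonical filtrations were developed by Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} and by Ib\'a\~nez N\'u\~nez \cite{IN}. These constructions yield strata, filtrations and degenerations, whereas a normal vector lies in the given orbit. Our harmonicity condition is modelled on the normal forms of Belitskii \cite{Be} and Baider \cite{Ba} for formal maps and vector fields.

\subsection{Examples}
In Section \ref{exa} we compute the iterated soliton in two cases with no minimal metric: a complex structure in dimension $6$, and a characteristically nilpotent Lie group of dimension $7$.

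\section{Geometric structures and iterated solitons}\label{geom}

We work in the setting of \cite{L}. The structure $\gamma$ is a tensor, or a finite set of tensors, on $\ngo$, with stabilizer $G_\gamma\subset\Gl(\ngo)$. We fix a compatible inner product $\la\cdot,\cdot\ra$. The group $G_\gamma$ is closed under transposition, and the compatible metrics are those of the form $\la g\,\cdot,g\,\cdot\ra$ with $g\in G_\gamma$. Integrability of $\gamma$ is a linear condition on the bracket. We put $K_\gamma=G_\gamma\cap\mathrm O(\ngo)$.

On $V=\Lambda^2\ngo^*\otimes\ngo$ we have the actions
$$
g\lambda=g\lambda(g^{-1}\cdot,g^{-1}\cdot),\qquad
A\lambda=A\lambda(\cdot,\cdot)-\lambda(A\cdot,\cdot)-\lambda(\cdot,A\cdot),
$$
and the norm $|\lambda|^2=\sum_{i,j}|\lambda(e_i,e_j)|^2$, where $\{e_i\}$ is orthonormal. For any $\lambda\in V$, define a symmetric map $\Ric_\lambda$ of $\ngo$ by
\begin{equation}\label{ric}
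\tr(\Ric_\lambda A)=\tfrac14\la A\lambda,\lambda\ra,\qquad A\in\mathfrak{gl}(\ngo).
\end{equation}
If $\lambda$ is a nilpotent Lie bracket, this is its Ricci operator \cite[Proposition 4.2]{L}, and its scalar curvature is $-\frac14|\lambda|^2$.

A finite sequence of commuting symmetric maps of $\ngo$ splits every tensor space into orthogonal joint eigenspaces. The sequence of eigenvalues on such a space is called its \emph{weight}. Weights are always ordered lexicographically. We write $V_{\geq\alpha}$ for the sum of the weight spaces of weight at least $\alpha$, and $\ggo_+$ for the sum of the positive weight spaces of a Lie algebra $\ggo$.

\begin{definition}\label{iterated}
Given non-zero $\mu_1,\dots,\mu_r\in V$, let
$$
\ggo_1=\ggo_\gamma,\qquad \ggo_{j+1}=\{A\in\ggo_j: A,A^t\in\Der(\mu_j)\},
$$
and let $R_j$ be the orthogonal projection of $\Ric_{\mu_j}$ onto $\ggo_j$. The maps $R_1,\dots,R_r$ commute (see Section \ref{real}). The metric is an \emph{iterated soliton} if $\mu=\mu_1+\dots+\mu_r$, where for each $j$:
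\begin{itemize}
\item[(a)] $R_j\in\RR I+\Der(\mu_j)$, and $|\mu_j|=1$ unless $R_j=0$;
\item[(b)] $\mu_j$ is a weight vector for $(R_1,\dots,R_r)$, and the weights satisfy $\alpha_1<\dots<\alpha_r$;
\item[(c)] $\la A\mu,\mu_j\ra=0$ for every $A\in(\ggo_\gamma)_+$ with $A\mu\in V_{\geq\alpha_j}$.
\end{itemize}
\end{definition}

Condition (c) is the harmonicity mentioned above: $\mu_j$ is orthogonal to those coboundaries of positive maps which do not disturb the lower weights. The terms $\mu_2,\dots,\mu_r$ are not required to satisfy the Jacobi identity.

\section{Real geometric invariant theory and leading terms}\label{real}

From now on $V$ is any $\Gl(\ngo)$-invariant subspace of a finite sum of tensor spaces of $\ngo$. A closed subgroup $L\subset\Gl(\ngo)$ is \emph{real reductive} if $L=K_L\exp(\pg_L)$, where $K_L=L\cap\mathrm O(\ngo)$ and $\pg_L$ is the space of symmetric maps in its Lie algebra $\lgo$. Algebraic groups closed under transposition, such as $G_\gamma$, are of this kind. The case $V=\ngo$ covers arbitrary real reductive linear groups.

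The moment map $m_L:V\setminus\{0\}\to\pg_L$ is defined by
$$
\tr(m_L(v)X)=\la Xv,v\ra/|v|^2,\qquad X\in\lgo.
$$
A non-zero vector $v$ is \emph{$L$-critical} if $m_L(v)v\in\RR v$. In that case $m_L(v)v=|m_L(v)|^2v$. A vector is \emph{$L$-minimal} if it has least norm in its orbit, and \emph{$L$-null} if $0$ lies in the closure of its orbit. We put
$$
L^v=\{g\in L: gv=g^tv=v\}.
$$
If $ke^X\in L^v$, with $k\in K_L$ and $X\in\pg_L$, then $e^{2X}v=v$. Hence $Xv=0$ and $kv=v$, so $L^v$ is real reductive.

The group $L^v$ commutes with $\beta=m_L(v)$. For $k$ this follows from the equivariance of $m_L$. For $X$ and any skew-symmetric $Y\in\lgo$ we have
$$
\tr([X,\beta]Y)=\la[Y,X]v,v\ra/|v|^2=0,
$$
so $[X,\beta]=0$.

For any $\beta\in\pg_L$, let $Z_\beta$ be its centralizer in $L$. Let $U_\beta=\exp\ug_\beta$, where $\ug_\beta$ is the sum of the positive eigenspaces of $\ad\beta$ on $\lgo$. Then $L=K_LZ_\beta U_\beta$ and $Z_\beta=e^{\RR\beta}H_\beta$, where
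$$
H_\beta=(K_L\cap Z_\beta)\exp(\pg_L\cap\zg_\beta\cap\beta^\perp)
$$
is again real reductive. We use the following two known theorems.

\begin{theorem}\cite{RS,BL}\label{RS}
Let $L$ be real reductive and $w\in V$.
\begin{itemize}
\item[(i)] A non-zero vector $v$ is $L$-minimal if and only if $m_L(v)=0$. Its orbit is then closed, and its stabilizer is $L^v$.
\item[(ii)] The minimal vectors in $\overline{Lw}$ are its vectors of least norm, and they form one $K_L$-orbit.
\item[(iii)] There is $X\in\pg_L$ such that $\lim_{t\to\infty}e^{-tX}w$ exists and has a closed orbit.
\item[(iv)] The set of $L$-null vectors is closed.
\end{itemize}
\end{theorem}

\begin{theorem}\cite{K1,Ne,HSS,BL}\label{KN}
For each $w\neq0$ there is exactly one $\beta=\beta(w)\in\pg_L$ with these two properties: $w$ lies in the sum of the eigenspaces of $\beta$ with eigenvalue at least $|\beta|^2$, and its component of eigenvalue $|\beta|^2$ is not $H_\beta$-null.
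\end{theorem}

It follows that $|m_L(w)|\geq|\beta(w)|$, and that
\begin{equation}\label{equi}
\beta(kqw)=k\beta(w)k^{-1}\qquad\text{for } k\in K_L,\ q\in Z_{\beta(w)}U_{\beta(w)}.
\end{equation}
If $v$ is $L$-critical and $\beta=m_L(v)$, then $v$ is $H_\beta$-minimal. Moreover $L^v\subset H_\beta$, because $L^v$ commutes with $\beta$ and $Xv=0$ implies $\tr(\beta X)=0$. Thus $L^v$ is the stabilizer of $v$ in $H_\beta$, and its Lie algebra $\lgo^v$ is the annihilator of $v$ in $\zg_\beta$.

\begin{definition}
Let $v$ be $L$-critical and $\beta=m_L(v)$, with $|v|=1$ if $\beta\neq0$. We call $v$ a \emph{leading term} of $w$ if
$$
w=v+n+w_+,
$$
where $\beta n=|\beta|^2n$, the vector $n$ is $L^v$-null and orthogonal to $\zg_\beta v+\RR v$, and $w_+$ lies in the sum of the eigenspaces of $\beta$ with eigenvalue greater than $|\beta|^2$.
\end{definition}

In this situation $v\in\overline{H_\beta(v+n)}$, so $\beta=\beta(w)$.

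\begin{lemma}\label{lead}
{\rm (i)} Every non-zero $L$-orbit contains a vector with a leading term.

{\rm (ii)} Suppose that $g\in L$, and that $w$ and $gw$ have leading terms $v$ and $v'$. Then $g=kh$, where $k\in K_L$, $kv=v'$ and $h\in L^vU_{\beta(w)}$. In particular, a vector has at most one leading term.
\end{lemma}

\begin{proof}
Put $\beta=\beta(w)$ and $H=H_\beta$.

(i) Let $w_0$ be the component of $w$ of eigenvalue $|\beta|^2$. We only move $w$ by elements of $Z_\beta$, and these preserve the eigenspaces of $\beta$.

Choose $X\in\pg_H$ such that $y=\lim e^{-tX}w_0$ has a closed $H$-orbit. Then $y\neq0$ and $Xy=0$. Take $h\in H$ with $hy$ minimal, and write $h=kzu$ according to the decomposition $H=K_HZ_XU_X$. The vector $zuy$ is $zy$ plus terms of positive $X$-weight, so $|zy|\leq|hy|$. Hence $v=zy$ is $H$-minimal. After applying $z$, we may assume that $Xv=0$ and that $n=w_0-v$ has only positive $X$-weights.

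The space $\hg v$ is $X$-invariant. Suppose that the projection of $n$ onto $\hg v$ is non-zero, with lowest weight $s>0$. Its component of weight $s$ equals $Yv$ for some $Y\in\hg$ with $[X,Y]=sY$. Applying $e^{-Y}$ removes this component and leaves the lower weights unchanged. After finitely many such steps, $n\perp\hg v$.

Since $n$ has only positive $X$-weights, it is also orthogonal to $v$, and it is $L^v$-null. Next, the identity $\la Yv,v\ra=\tr(\beta Y)|v|^2$ holds for $Y\in\hg$, for $Y=\beta$, and for $Y$ in any eigenspace of $\ad\beta$ with non-zero eigenvalue. So $m_L(v)=\beta$, and $v$ is $L$-critical. If $\beta\neq0$, we apply a suitable $e^{t\beta}$ to obtain $|v|=1$.

(ii) Write $g=kzu\in K_LZ_\beta U_\beta$. We may remove the factor $k$, and then $m_L(v')=\beta$ by (\ref{equi}). Comparing the components of eigenvalue $|\beta|^2$ gives
$$
z(v+n)=v'+n'.
$$
Write $z=e^{t\beta}h$ with $h\in H$. Both $e^{t|\beta|^2}v$ and $v'$ are minimal vectors in $\overline{H(v'+n')}$, so they lie in one $K_H$-orbit. The normalization forces $t\beta=0$. After removing a further factor in $K_H$, we have $v'=v$ and $h(v+n)=v+n'$. It remains to show that $h\in L^v$. This is a real version of a consequence of Luna's theorem, and we prove it directly.

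Let $S=(\hg v)^\perp$, and let $\qg$ be the orthogonal complement of $\lgo^v$ in $\hg$. We claim that for small $\varepsilon>0$ the following holds.
\begin{itemize}
\item[$(*)$] If $X\in\qg\cap\pg_H$ and $y,y'\in S$ have norm at most $\varepsilon$, and $e^X(v+y)=k(v+y')$ with $k\in K_H$, then $X=0$, $kv=v$ and $y=ky'$.
\end{itemize}
Indeed, $kv$ is close to $v$, so $k=e^Yk_0$ with $k_0\in K_H$ fixing $v$ and $Y\in\qg$ small and skew-symmetric. The map $(X,y)\mapsto e^X(v+y)$ from $\qg\times S$ to $V$ is injective near $0$, by the inverse function theorem. Thus $X=Y$ and $y=k_0y'$. Since $X$ is symmetric, $X=Y=0$, which proves $(*)$.

If $y\in S$ is $L^v$-null, then $|e^X(v+y)|\geq|v|$ by Theorem \ref{RS}(ii), with equality only when $e^X(v+y)\in K_Hv$. For $X$ and $y$ as in $(*)$, equality therefore forces $X=0$ and $y=0$. The null vectors form a closed set. By compactness there is $\eta>0$ such that, for these $X$ and $y$,
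\begin{equation}\label{gap}
|e^X(v+y)|<|v|+\eta\quad\Longrightarrow\quad |X|,|y|<\varepsilon .
\end{equation}
Consider the sets
\begin{align*}
\mathcal A&=\{a\in H:|a(v+n)|<|v|+\eta\},\\
\Omega&=\{ke^Xl: k\in K_H,\ X\in\qg\cap\pg_H,\ l\in L^v,\ |X|<\varepsilon,\ |ln|<\varepsilon\}.
\end{align*}
For small $\varepsilon$ the map $(k,X,l)\mapsto ke^Xl$ is a submersion, so $\Omega$ is open. The set defined by the weak inequalities is closed, being the product of a compact set and a closed set. By (\ref{gap}), these two sets have the same intersection with $\mathcal A$. This intersection is non-empty because $n$ is null.

On the other hand, $K_H\backslash\mathcal A$ is connected: it is convex in the symmetric space $K_H\backslash H$, since $t\mapsto|e^{tX}x|^2$ is convex for symmetric $X$. Hence $\mathcal A\subset\Omega$.

Now choose $l'\in L^v$ with $|l'n'|<\min(\varepsilon,\eta)$. Then $l'h\in\mathcal A$, so $l'h=ke^Xl$ as in the definition of $\Omega$, and
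$$
e^X(v+ln)=k^{-1}(v+l'n').
$$
By $(*)$, $X=0$ and $k$ fixes $v$. Thus $h\in L^v$.

For the last assertion take $g=1$. Then $k\in K_L\cap L^vU_\beta=K_L\cap L^v$, so $v'=v$.
\end{proof}

\section{Normal vectors and the variety of compatible metrics}\label{var}

Once the leading term is fixed, the remaining freedom is a non-reductive group acting on an affine space. We therefore carry out the induction in that generality.

A \emph{datum} $\dca=(B,L,U,e,F)$ consists of:
\begin{itemize}
\item a finite, possibly empty, sequence $B$ of commuting symmetric maps of $\ngo$;
\item a real reductive group $L$ commuting with $B$;
\item a group $U=\exp\ug$ normalized by $L$, where $\ug$ is a Lie subalgebra of the sum of the positive $B$-weight spaces of $\mathfrak{gl}(\ngo)$;
\item a vector $e\in V$ fixed by $L$;
\item a subspace $F\subset V$, invariant under $B$, $L$ and $\ug$, with $\ug e\subset F$.
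\end{itemize}
The group $LU=L\ltimes U$ then acts on $e+F$.

\begin{definition}\label{normal}
Let $x=e+v_1+\dots+v_r$, with $r\geq0$ and non-zero $v_j\in F$. Put
$$
L_1=L,\qquad L_{j+1}=L_j^{v_j},\qquad \beta_j=m_{L_j}(v_j),
$$
and take weights with respect to the commuting sequence $(B,\beta_1,\dots,\beta_r)$. We call $x$ \emph{$\dca$-normal}, with terms $v_1,\dots,v_r$, if for each $j$:
\begin{itemize}
\item[(a)] $v_j$ is $L_j$-critical, and $|v_j|=1$ unless $\beta_j=0$;
\item[(b)] $v_j$ is a weight vector, and the weights satisfy $\alpha_1<\dots<\alpha_r$;
\item[(c)] $\la Xx,v_j\ra=0$ for every $X\in\lgo_+\oplus\ug$ with $Xx\in V_{\geq\alpha_j}$.
\end{itemize}
For $\dca=(\emptyset,G,\{1\},0,V)$ we simply say that $x$ is \emph{normal}.
\end{definition}

The set of $\dca$-normal vectors is $K_L$-invariant. Note also that $\beta_kv_j=0$ for $k>j$. Theorem \ref{git} is a special case of the next result.

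\begin{theorem}\label{rel}
Every $LU$-orbit in $e+F$ contains exactly one $K_L$-orbit of $\dca$-normal vectors. The terms of a $\dca$-normal vector are unique, and its stabilizer in $LU$ is the semidirect product of $L_{r+1}$ and a connected unipotent normal subgroup.
\end{theorem}

\begin{proof}
We use induction on $\dim F$, the case $F=0$ being trivial. Let $F_0$ be the lowest $B$-weight space of $F$, and let $F_1$ be the sum of the others. Then $\ug F\subset F_1$, and so
\begin{equation}\label{transl}
e^Zx-x\equiv Zx\equiv Ze\pmod{F_1}\qquad\text{for } Z\in\ug,\ x\in e+F.
\end{equation}
Let $T$ be the projection of $\ug e$ onto $F_0$. It is $L$-invariant.

\medskip\noindent\emph{Case 1: $T\neq0$.} Let $W$ be the orthogonal complement of $T$ in $F_0$. Define a datum $\dca'=(B,L,U',e,F')$ by
$$
F'=W\oplus F_1,\qquad \ug'=\{Z\in\ug:Ze\in F_1\}.
$$
By (\ref{transl}), every $U$-orbit meets $e+F'$, and an element of $LU$ sending a point of $e+F'$ into $e+F'$ belongs to $LU'$. So it suffices to show that $\dca$ and $\dca'$ have the same normal vectors, with the same terms.

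Let $x$ be $\dca$-normal and suppose $v_j\in F_0$. The projection $t$ of $v_j$ onto $T$ lies in the weight space of $\alpha_j$. Choose $Z\in\ug$ with $Zx\in t+F_1$. Then $Zx\in V_{\geq\alpha_j}$, and (c) gives $|t|^2=0$. Hence all terms lie in $F'$, and $x$ is $\dca'$-normal.

Conversely, let $x$ be $\dca'$-normal. Take $X=Y+Z\in\lgo_+\oplus\ug$ with $Xx\in V_{\geq\alpha_j}$. We have $Yx\in F'$ and $Zx\in T\oplus F_1$. If $v_j\in F_1$, then $Xx\in F_1$, so $Z\in\ug'$ and (c) holds by assumption. If $v_j\in W$, then $Xx$ and $Yx$ have the same $W$-component. Hence $Yx\in V_{\geq\alpha_j}$, and $\la Xx,v_j\ra=\la Yx,v_j\ra=0$.

\medskip\noindent\emph{Case 2: $T=0$.} Let $w(x)$ be the $F_0$-component of $x-e$. By (\ref{transl}), $w(lux)=l\,w(x)$ for $l\in L$ and $u\in U$. The orbits on which $w=0$ are covered by the induction hypothesis for $(B,L,U,e,F_1)$. We therefore assume $w(x)\neq0$.

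Let $v\in F_0$ be $L$-critical, with $\beta=m_L(v)$. Let $E$ be the orthogonal complement of $\zg_\beta v+\RR v$ in the $|\beta|^2$-eigenspace of $\beta$ on $F_0$, and let $F_0^+$ be the sum of the higher eigenspaces in $F_0$. Then
$$
\dca_v=\bigl((B,\beta),\,L^v,\,U_\beta U,\,e+v,\,F_v\bigr),\qquad F_v=E\oplus F_0^+\oplus F_1,
$$
is a datum, and $\dim F_v<\dim F$.

\medskip\noindent\emph{Claim.} The vector $x$ is $\dca$-normal with terms $v_1=v,v_2,\dots,v_r$ if and only if $v$ is the leading term of $w(x)$ and $x$ is $\dca_v$-normal with terms $v_2,\dots,v_r$.

\medskip
Suppose that $x$ is $\dca$-normal. By (b), $w(x)=v+n+w_+$, where $w_+\in F_0^+$ and $n$ is the sum of those $v_j$, $j\geq2$, having the same $(B,\beta)$-weight as $v$. These $v_j$ have positive $(\beta_2,\dots,\beta_r)$-weight. For large $M$, the element $\sum_{i\geq2}M^{-i}\beta_i\in\lgo^v$ thus acts on them with positive eigenvalues, so $n$ is $L^v$-null.

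Each such $v_j$ is orthogonal to $v$. To see that it is orthogonal to $\zg_\beta v$, we need only consider $X\in\zg_\beta$ of weight $\alpha_j-\alpha_1>0$. Then $Xx$ is $Xv$ plus terms of weight above $\alpha_j$, so (c) gives $\la Xv,v_j\ra=0$. Hence $v$ is the leading term of $w(x)$, and $v_2,\dots,v_r\in F_v$. The conditions for $\dca_v$ follow from those for $\dca$, because $(\lgo^v)_+\oplus\ug_\beta\subset\lgo_+$.

For the converse, (a) is clear, and (b) only requires $\alpha_1<\alpha_2$. This inequality could fail only if $v_2\in E$ and $\beta_2=0$. In that case $v_2$ would be a non-zero $L^v$-minimal vector of $(\beta_2,\dots,\beta_r)$-weight zero, and the other terms in $E$ would have positive weight. Then $v_2\in\overline{L^vn}$, where $n$ is the $E$-component of $w(x)$. Since $n$ is null, this contradicts Theorem \ref{RS}(ii).

Condition (c) holds for $j=1$, since every $Xx$ with $X\in\lgo_+\oplus\ug$ has only weights above $\alpha_1$. Now let $j\geq2$ and $Xx\in V_{\geq\alpha_j}$. With $\qg$ the orthogonal complement of $\lgo^v$ in $\zg_\beta$, write
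$$
X=Y+X',\qquad Y\in\qg_+,\quad X'\in(\lgo^v)_+\oplus\ug_\beta\oplus\ug .
$$
Then $X'x\in F_v$. Both $F_v$ and $\zg_\beta v$ are spanned by weight vectors, and they are orthogonal to each other.

Suppose that $Y\neq0$, with lowest weight component $Y_0$. The lowest weight component of $Yx=Y(x-e)$ is the non-zero vector $Y_0v\in\zg_\beta v$. It cannot cancel against a component of $X'x$, so its weight is at least $\alpha_j$. Therefore $Yx\in V_{\geq\alpha_j}$, and the $\alpha_j$-component of $Yx$ lies in $\zg_\beta v$, which is orthogonal to $v_j$. It follows that $X'x\in V_{\geq\alpha_j}$ and
$$
\la Xx,v_j\ra=\la X'x,v_j\ra=0.
$$
This proves the Claim.

\medskip
\emph{Existence.} By Lemma \ref{lead}(i), we can move $x$ by $L$ so that $w(x)$ has a leading term $v$. Then $v\in F_0$ and $x\in e+v+F_v$. By induction, an element of $L^vU_\beta U$ makes $x$ $\dca_v$-normal. This group acts on the $E$-component only through $L^v$, so $v$ remains the leading term. By the Claim, the resulting vector is $\dca$-normal.

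\emph{Uniqueness.} Let $x$ and $x'=lux$ be $\dca$-normal, with first terms $v$ and $v'$. By Lemma \ref{lead}(ii), $l=kh$ with $k\in K_L$, $kv=v'$ and $h\in L^vU_\beta$. Thus $x$ and $k^{-1}x'$ are $\dca_v$-normal and lie in one orbit of $L^vU_\beta U$. By induction, $x'\in K_Lx$.

If $x'=x$, then $v'=v$ and so $k\in L^v$. Hence the first term is unique, and the stabilizer of $x$ lies in $L^vU_\beta U$. The remaining assertions follow by induction.
\end{proof}

We now return to $G=G_\gamma$ and $V=\Lambda^2\ngo^*\otimes\ngo$.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{ric}), $\beta_j=4R_j/|\mu_j|^2$. Since $I\lambda=-\lambda$ for all $\lambda\in V$, the condition $R_j\in\RR I+\Der(\mu_j)$ says that $\mu_j$ is $L_j$-critical. So the compatible metric $\la g\,\cdot,g\,\cdot\ra$ is an iterated soliton if and only if $g\mu$ is normal. Existence follows from Theorem \ref{git}.

If $g\mu$ and $g'\mu$ are both normal, then $g'\mu=kg\mu$ for some $k\in K_\gamma$. The map $g'^{-1}kg$ is then an automorphism of $(N,\gamma)$ and an isometry between the two metrics. This proves uniqueness. From now on we assume that $\mu$ itself is normal.

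(i) An iterated soliton of length $1$ satisfies (\ref{sol}). Conversely, let $\lambda\in G_\gamma\mu$ satisfy (\ref{sol}). If $\Ric^\gamma_\lambda\neq0$, then the group $\exp(\RR\Ric^\gamma_\lambda)\subset G_\gamma$ rescales $\lambda$, and we may assume $|\lambda|=1$. Conditions (b) and (c) are automatic for $r=1$, so $\lambda$ is normal. By uniqueness, $\mu$ has length $1$.

(ii) For large $M$, the map $A=\sum M^{-i}\beta_i\in\ggo_\gamma$ acts on $\mu_1,\dots,\mu_r$ with eigenvalues $b_1<\dots<b_r$. Hence
$$
\mu_1=\lim_{t\to\infty}e^{tb_1}\,e^{-tA}\mu .
$$
The Jacobi identity, nilpotency and integrability define closed $G_\gamma$-invariant cones, so they pass to $\mu_1$. By (a), the bracket $\mu_1$ satisfies (\ref{sol}).

The quotient $\tr(\Ric^\gamma)^2/\scalar^2$ equals $|m_G|^2$. Since $\mu_1$ is the leading term of $\mu$, we have $\beta(\mu)=\beta_1$. Thus $|m_G(g\mu)|\geq|\beta_1|=|m_G(\mu_1)|$ for all $g\in G_\gamma$, by (\ref{equi}). The limit above shows that this lower bound is the infimum.

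(iii) The group $\Aut(N,\gamma)$ is the stabilizer of $\mu$ in $G_\gamma$. By Theorem \ref{rel} it has the stated form, with $L=L_{r+1}$. Its maximal compact subgroup $K_L$ consists of isometries.
\end{proof}

\begin{remark}
Existence, uniqueness and (iii) use neither nilpotency nor the Jacobi identity. They hold for every finite-dimensional real algebra, in particular for every Lie algebra, with $\Ric_\lambda$ defined by (\ref{ric}). Outside the nilpotent case this map is in general only one summand of the Ricci operator.
\end{remark}

\section{Applications}\label{exa}

\subsection{Complete invariants}
Let $\nca_\gamma\subset V$ be the variety of nilpotent Lie brackets for which $\gamma$ is integrable. Its $G_\gamma$-orbits are the isomorphism classes of structures of the given class and dimension. Let $p_1,\dots,p_q$ generate the algebra of $K_\gamma$-invariant polynomials on $V$. For $\mu\in\nca_\gamma$, choose a normal vector $\hat\mu\in G_\gamma\mu$ and put
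$$
P(\mu)=(p_1(\hat\mu),\dots,p_q(\hat\mu)).
$$

\begin{corollary}\label{moduli}
The map $P$ induces a bijection from $\nca_\gamma/G_\gamma$ onto a semi-algebraic subset of $\RR^q$. Also, for $\gamma=0$, two simply connected non-abelian nilpotent Lie groups are isomorphic if and only if their iterated solitons are isometric.
\end{corollary}

\begin{proof}
Invariant polynomials separate the orbits of a compact group, so Theorem \ref{git} shows that $P$ is well defined and separates $G_\gamma$-orbits. The terms of a normal vector are orthogonal, hence $r\leq\dim V$. For fixed $r$, Definition \ref{iterated} is a first order formula over $\RR$. By the Tarski--Seidenberg theorem, the normal vectors in $\nca_\gamma$ form a semi-algebraic set, and so does their image. The last statement follows from uniqueness and from Wilson's theorem \cite{W} that isometric simply connected nilpotent Lie groups are isomorphic.
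\end{proof}

The map $P$ is not continuous in general. No complete invariant with values in a Hausdorff space can be continuous once some orbit fails to be closed.

\subsection{Complex structures}

\begin{example}
Take an orthonormal basis $X_1,\dots,X_4,Z_1,Z_2$, with $JX_1=X_2$, $JX_3=X_4$ and $JZ_1=Z_2$. Define $\lambda$ and $\nu$ by
$$
\lambda(X_1,X_3)=-\lambda(X_2,X_4)=Z_1,\qquad
\lambda(X_1,X_4)=\lambda(X_2,X_3)=Z_2,
$$
$$
\nu(X_1,X_2)=2Z_1.
$$
The bracket $\lambda$ is complex bilinear and $\nu(J\cdot,J\cdot)=\nu$. So $J$ is integrable for the two-step nilpotent bracket $\mu=\mu_1+\mu_2$, where $\mu_1=\lambda/\sqrt8$ and $\mu_2=\nu/\sqrt8$ both have norm $1$.

Here $\ggo_2=\{\diag(A,\tr A):A\in\mathfrak{gl}(2,\CC)\}$, and
$$
8R_1=\diag(-1,-1,-1,-1,1,1),\qquad 8R_2=\diag(-1,-1,1,1,0,0).
$$
The terms have weights $\frac18(3,0)<\frac18(3,2)$, which gives (a) and (b). For $A\in(\ggo_\gamma)_+$, the map $A\lambda$ is complex bilinear, hence orthogonal to $\nu$, and $A\nu$ has weights above $\alpha_2$. This gives (c).

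Thus the metric is an iterated soliton of length $2$, and this complex structure admits no minimal metric. The term $\mu_1$ is the bi-invariant complex structure of the Iwasawa manifold.
\end{example}

\subsection{A characteristically nilpotent group}

\begin{example}
Let $\gamma=0$, and let $e_1,\dots,e_7$ be orthonormal. Define $\lambda$ by
$$
\lambda(e_1,e_i)=c_ie_{i+1},\qquad (c_2,\dots,c_6)=(\sqrt{10},\sqrt{21},\sqrt{18},4,\sqrt{18}),
$$
$$
\lambda(e_2,e_3)=\sqrt{21}\,e_6,\qquad \lambda(e_2,e_4)=\sqrt{18}\,e_7,
$$
and $\nu$ by
$$
\nu(e_1,e_3)=-4e_5,\qquad \nu(e_1,e_4)=-\sqrt{21}\,e_6,
$$
$$
\nu(e_1,e_5)=-\sqrt{21}\,e_7,\qquad \nu(e_2,e_3)=4e_7 .
$$
Put $\mu=\mu_1+\mu_2$, where $\mu_1=\lambda/\sqrt{244}$ and $\mu_2=\nu/\sqrt{148}$ have norm $1$.

For $D=\diag(1,3,4,5,6,7,8)$ we have $D\lambda=0$ and $D\nu=\nu$. By this grading, the Jacobi identity for $\mu$ reduces to the one for $\lambda$ on $e_1,e_2,e_3$, which holds. One computes
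$$
2\Ric_\lambda=\diag(-83,-49,-32,-15,2,19,36)=17D-100I.
$$
The algebra $\ggo_2$ commutes with this map, so it consists of diagonal derivations of $\lambda$ and equals $\RR D$. Hence $R_2$ is a positive multiple of $D$, and (a) and (b) hold.

For (c), only the maps $A$ of $D$-degree one can contribute. These are given by $Ae_i=a_ie_{i+1}$ for $2\leq i\leq6$, and
\begin{align*}
\tfrac12\la A\lambda,\nu\ra={}&-4(c_3a_4-c_4a_3)-\sqrt{21}\,(c_4a_5-c_5a_4)\\
&-\sqrt{21}\,(c_5a_6-c_6a_5)+4(\sqrt{21}\,a_6-\sqrt{18}\,a_3)=0.
\end{align*}
So $\mu$ is an iterated soliton of length $2$. Since $\ggo_3=0$, Theorem \ref{rel} shows that all derivations of $\mu$ are nilpotent. We have thus obtained the canonical metric of a characteristically nilpotent Lie group.
\end{example}

\begin{thebibliography}{HKKP}
\bibitem[Ba]{Ba} A. Baider, Unique normal forms for vector fields and Hamiltonians, \emph{J. Differential Equations} 78 (1989).
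\bibitem[Be]{Be} G. Belitskii, Invariant normal forms of formal series, \emph{Funct. Anal. Appl.} 13 (1979).
\bibitem[BL]{BL} C. B\"ohm, R. Lafuente, Real geometric invariant theory, arXiv:1701.00643.
\bibitem[Bu]{Bu} D. Burde, Characteristically nilpotent Lie algebras and symplectic structures, \emph{Forum Math.} 18 (2006).
\bibitem[FC]{FC} E. Fern\'andez-Culma, On distinguished orbits of reductive representations, arXiv:1301.4949.
\bibitem[HKKP]{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich, P. Pandit, Semistability, modular lattices, and iterated logarithms, \emph{J. Differential Geom.} 123 (2023).
\bibitem[HSS]{HSS} P. Heinzner, G. Schwarz, H. St\"otzel, Stratifications with respect to actions of real reductive groups, \emph{Compos. Math.} 144 (2008).
\bibitem[IN]{IN} A. Ib\'a\~nez N\'u\~nez, Refined Harder--Narasimhan filtrations in moduli theory, preprint (2023).
\bibitem[J]{J} M. Jablonski, Concerning the existence of Einstein and Ricci soliton metrics on solvable Lie groups, \emph{Geom. Topol.} 15 (2011).
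\bibitem[KN]{KN} G. Kempf, L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979.
\bibitem[K1]{K1} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.
\bibitem[K2]{K2} F. Kirwan, Refinements of the Morse stratification of the normsquare of the moment map, arXiv:math/0305347.
\bibitem[L]{L} J. Lauret, A canonical compatible metric for geometric structures on nilmanifolds, arXiv:math/0410579.
\bibitem[Lu]{Lu} D. Luna, Slices \'etales, \emph{Bull. Soc. Math. France, M\'em.} 33 (1973).
\bibitem[M]{M} A. Marian, On the real moment map, \emph{Math. Res. Lett.} 8 (2001).
\bibitem[Ne]{Ne} L. Ness, A stratification of the null cone via the moment map, \emph{Amer. J. Math.} 106 (1984).
\bibitem[Ni]{Ni} Y. Nikolayevsky, Einstein solvmanifolds and the pre-Einstein derivation, \emph{Trans. Amer. Math. Soc.} 363 (2011).
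\bibitem[RS]{RS} R. Richardson, P. Slodowy, Minimum vectors for real reductive algebraic groups, \emph{J. London Math. Soc.} 42 (1990).
\bibitem[W]{W} E. Wilson, Isometry groups on homogeneous nilmanifolds, \emph{Geom. Dedicata} 12 (1982).
\end{thebibliography}

\end{document}
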